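\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Keylemma}[theorem]{Key Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}[2]{\langle #1\rangle_{#2}}

\title{The smallest F-pure threshold of a reduced polynomial, and the values above it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the smallest $F$-pure threshold of a reduced homogeneous polynomial of degree $d$, in any number of variables and any characteristic $p$, for all $d\geq 4$ outside a thin explicit set of odd degrees greater than $2p$. This confirms a prediction of Smith and Vraciu outside that set. We also determine the {\it entire} list of $F$-pure thresholds in two situations. For reduced binary forms of even degree $d$ and $p\gg0$, the list of candidates of Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang is exact whenever $-1$ is not a power of $p$ modulo $\frac d2$. For smooth hypersurfaces in at least $d^2$ variables, we give the list in every characteristic. Finally, when $n\geq3$ divides $d$ and $p>d$, we identify exactly which truncations of $\frac nd$ are $F$-pure thresholds of smooth hypersurfaces.
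\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

On the space of forms of degree $d$ in $n$ variables over $k$, the $F$-pure threshold takes finitely many values. Smith and Vraciu \cite{SV} found the largest. They asked for the {\it smallest} value taken on reduced forms, or on forms defining a smooth hypersurface, and ultimately for the {\it whole list} of such values. It is easy to write down equations for the strata. The difficulty is to decide whether a stratum of large codimension contains any reduced form at all.

A reduced form of degree $d$ has $F$-pure threshold at least $\frac1{d-1}$, and equality can hold only if $d-1$ is a power of $p$ \cite{KKP}. The exact minimum was found in \cite[\S\S7--8]{SV} for $d\leq 8$, for $p^e<d\leq 2p^e$, and in a few congruence classes, and a general answer was predicted there. We prove this prediction for almost all degrees. Let $q$ be the least power of $p$ with $2q>d$. Our Theorem \ref{smallest} says that the minimum is
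$$
\frac{\lceil 2q/d\rceil-1}{q},
$$
with a simple correction when $d$ divides $2q$ or $2q+1$. The theorem covers every even degree, every $d\leq 2p$, and every degree in characteristics two and three. It omits at most $\frac{p-3}2$ degrees between $2p^{e-1}$ and $2p^e$ for each $e\geq 2$.

For the whole list, the starting point is the work of Hern\'andez, N\'u\~nez-Betancourt, Witt and Zhang \cite{HNWZ}. They showed that a reduced binary form has $F$-pure threshold $\frac2d$ or a truncation of the base $p$ expansion of $\frac 2d$, and they restricted the place of the truncation. Their restrictions are sufficient for $d\leq8$, but not for $d=2p-3$ with $p>7$ \cite[\S7 and Example 5.2]{SV}. In the latter example the degree grows with $p$, so it leaves open the question of sufficiency for fixed $d$ and $p\gg0$. Theorem \ref{even} answers this positively for {\it every even} $d$, in each class of primes for which $-1$ is not a power of $p$ modulo $\frac d2$. These lists can be arbitrarily long. In three or more variables, if $n$ divides $d$ and $p>d$, {\it every} truncation of $\frac nd$ up to its period comes from a smooth hypersurface; see Theorem \ref{higher}. In Section 7 we give the complete list for smooth hypersurfaces when $n\geq d^2$.

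We do not settle everything. In the omitted degrees, we prove our lower bound but not that it is attained. For binary forms of odd degree, and for the remaining classes of primes in even degree, we realize only part of the list.

There are two main tools. In Section 3 we show that certain strata are non-empty by a Lefschetz-type argument, which works even when the stratum consists of finitely many orbits. Using \'etale cohomology to bound the number of equations of a variety is a known method; see \cite{BrS}. In Section 5 we separate the roots of Legendre polynomials modulo $p$ by Stepanov's method \cite{Ste}, driven by a differential equation as in \cite{HB}. The link between Legendre polynomials and $F$-pure thresholds is due to Pagi \cite{Pagi}, and trinomials like ours appear in low degree in \cite[\S7]{SV}.

\section{Preliminaries on F-pure threshold}

Let $S=k[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. The letters $q$ and $Q$ always denote powers of $p$, and $\m^{[q]}=(x_1^q,\dots,x_n^q)$. The $F$-pure threshold of a non-zero form $f$ of degree $d>0$ is
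$$
\fpt(f)=\inf\left\{\tfrac Nq \ \big|\ f^N\in\m^{[q]}\right\}.
$$
We use the following standard facts freely; see \cite[\S2]{SV} and \cite{BMS}.

\begin{prop}\label{basic}
\begin{enumerate}
\item $\fpt(f)\leq\frac Nq$ if and only if $f^N\in\m^{[q]}$.
\item $\fpt(f)\leq\min(1,\frac nd)$.
\item The ideal $\m^{[q]}$ is stable under linear changes of coordinates, and $g^p\in\m^{[pq]}$ if and only if $g\in\m^{[q]}$.
\item Restricting $f$ to a linear subspace cannot increase $\fpt(f)$. Adjoining unused variables does not change it.
\end{enumerate}
\end{prop}

\subsection*{Truncations}
For $0<\lambda\leq1$ and $L\geq 0$, put
$$
N_L=\lceil p^L\lambda\rceil-1,\qquad \tr\lambda L=\frac{N_L}{p^L}.
$$
The {\it truncations} $\tr\lambda L$ are less than $\lambda$ and form a non-decreasing sequence converging to $\lambda$. The integers $\alpha_L=N_L-pN_{L-1}$ are the digits of the non-terminating base $p$ expansion of $\lambda$.

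\begin{theorem}[{\cite[Theorem 3.5]{HNWZ}}]\label{HNWZ}
Suppose $f$ defines a smooth hypersurface of degree $d\geq n$ in $\PP^{n-1}$, with $p\nmid d$, and let $b$ be the denominator of $\frac nd$ in lowest terms. If $\fpt(f)\neq\frac nd$, then
$$\fpt(f)=\tr{\tfrac nd}L-\frac E{p^L}$$
for some integers $L\geq1$ and $0\leq E\leq n-2$. If $p>(n-2)b$, then $L$ can be taken to be at most the order of $p$ modulo $b$.
\end{theorem}

\subsection*{Legendre polynomials}
Let $P_\alpha(c)$ be the constant term in $z$ of $(z+c+z^{-1})^\alpha$:
$$
P_\alpha(c)=\sum_i\frac{\alpha!}{(\alpha-2i)!\,i!\,i!}\,c^{\alpha-2i}.
$$
This monic polynomial is a Legendre polynomial up to a change of variable. Comparing coefficients gives $P_\alpha'=\alpha P_{\alpha-1}$ and
\begin{equation}\label{ode}
(c^2-4)P_\alpha''-(2\alpha-1)cP_\alpha'+\alpha^2P_\alpha=0.
\end{equation}
The next lemma is classical; compare \cite[\S2]{Pagi}.

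\begin{lemma}\label{roots}
Let $p$ be odd and $1\leq\alpha\leq p-1$. The roots of $P_\alpha$ in $k\setminus\{\pm2\}$ are simple, and there are at least $\min(\alpha,p-1-\alpha)$ of them.
\end{lemma}

\begin{proof}
Let $c_0$ be a root of multiplicity $u$, so $1\leq u\leq\alpha<p$, and look at the term of lowest order at $c_0$ in (\ref{ode}). If $c_0\neq\pm2$ we get $u(u-1)=0$ in $k$, so $u=1$. If $c_0=\pm2$ we get $2u\equiv2\alpha+1 \bmod p$, so $2u=2\alpha+1-p$. Thus $2$ and $-2$ account for at most $\max(0,2\alpha+1-p)$ of the $\alpha$ roots.
\end{proof}

\section{Strata of large codimension}

In this section and the next, $S=k[x,y]$ and $\lambda=\frac2d$ with $d\geq4$. Put
$$
r_L=2p^L-dN_L,
$$
the least positive residue of $2p^L$ modulo $d$. If $N_L\geq 1$, then exactly $r_L-1$ monomials of degree $dN_L$ lie outside $\m^{[p^L]}$. So $\fpt(f)\leq\tr{\frac2d}L$ imposes $r_L-1$ equations on $f$, whereas reduced forms have $d-3$ moduli. We show that these equations have a reduced solution whenever they are no more numerous than the moduli and fewer than at each earlier place.

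\begin{theorem}\label{record}
Suppose that $N_L\geq1$, that $r_L\leq d-2$, and that $r_L<r_j$ for all $1\leq j<L$. Then there is a reduced binary form of degree $d$ with $F$-pure threshold $\tr{\frac2d}L$.
\end{theorem}

\begin{remark}
The case of a single equation, $r_L=2$, contains \cite[Conjecture 6.1]{SV}. We need the theorem for $r_L$ as large as $d-2$.
\end{remark}

The proof uses the critical points of Hern\'andez and Teixeira \cite{HT}; see also \cite[\S4]{Svo}. Let $\ell_1,\dots,\ell_s$ be pairwise non-proportional linear forms. For $b\in\mathbb N^s$, write $\ell^b=\prod\ell_i^{b_i}$ and $|b|=\sum b_i$.

\begin{definition}
A vector $b\in\mathbb N^s$ is {\it critical at level} $q>1$ if $\ell^b\in\m^{[q]}$, no proper divisor of $\ell^b$ lies in $\m^{[q]}$, and some $b_i$ is not divisible by $p$.
\end{definition}

Suppose $\ell^a\in\m^{[q]}$, with all $a_i<q$. Take the least $j\geq0$ for which there is a vector $b$ with
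\begin{equation}\label{below}
\ell^b\in\m^{[p^j]}\qquad\text{and}\qquad b_i/p^j\leq a_i/q\ \text{ for all } i,
\end{equation}
and take $b$ minimal. Then $1<p^j\leq q$, and $b$ is critical at level $p^j$ by Proposition \ref{basic} (3). We call $(b,p^j)$ a {\it first critical pair below} $a/q$.

Part (a) of the next lemma is a case of Monsky's bound on syzygy gaps \cite{Mon}.

\begin{lemma}\label{crit}
Let $b$ be critical at level $q$, and suppose $r=2q-|b|$ is positive. Then
\begin{enumerate}
\item[(a)] $r\leq s-2$;
\item[(b)] the locus in $(\PP^1)^s$ where $\ell^b\in\m^{[q]}$ is smooth of codimension $r-1$ at the given point.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell^b=Ax^q+By^q$, where $A$ and $B$ have degree $|b|-q$. They are coprime, because no proper divisor of $\ell^b$ lies in $\m^{[q]}$. Let $F$ be the product of the $\ell_i$ with $p\nmid b_i$. Put $h=\deg F\leq s$ and $G=\ell^b/F$. We use the following observation twice: if $G$ divides $A_1x^q+B_1y^q$, then $G$ divides $AB_1-BA_1$. Indeed, $G$ divides its products with both $x^q$ and $y^q$.

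(a) By Euler's identity there is a form $W$ with
$$AB_x-BA_x=yW,\qquad AB_y-BA_y=-xW.$$
If $W=0$, coprimality forces all partial derivatives of $A$ and $B$ to vanish. Then $\ell^b$ is a $p$-th power, which it is not. So $W$ is non-zero, of degree $2|b|-2q-2$. Since $G$ divides both partial derivatives of $\ell^b$, the observation shows that $G$ divides $W$. Hence $|b|-h\leq2|b|-2q-2$, that is, $r\leq h-2$.

(b) Choose coordinates with $\ell_i=x-t_iy$. The locus is defined by the vanishing of $\ell^b$ in $V=(S/\m^{[q]})_{|b|}$, a space of dimension $r-1$. We must show that the derivatives $-b_iy\ell^b/\ell_i$ with respect to the $t_i$ span $V$. The forms $yF/\ell_i$ for $p\nmid b_i$, together with $F$, are a basis of $S_h$, and $GF$ is zero in $V$. So the derivatives span the image of $G\cdot S_h$.

Suppose this image is not $V$. The ring $S/\m^{[q]}$ is Gorenstein with socle degree $2q-2$, so there is a non-zero form $C$ of degree $r-2$ with $CG\in\m^{[q]}$. Write $CG=A_1x^q+B_1y^q$. Then $AB_1-BA_1$ is divisible by $G$ and has degree $\deg G-2$, so it is zero. By coprimality $(A_1,B_1)$ is a multiple of $(A,B)$, and so $F$ divides $C$. This is impossible, as $r-2<h$.
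\end{proof}

The lemma recovers part of \cite[Theorem 4.4]{HNWZ} in the form we need, with no assumption on the Jacobian ideal when $p$ divides $d$.

\begin{cor}\label{first}
Let $f$ be a reduced binary form of degree $d$. If $f^{N_L}\notin\m^{[p^L]}$ for all $L$, then $\fpt(f)=\frac2d$. Otherwise, let $L$ be least with $f^{N_L}\in\m^{[p^L]}$. Then $\fpt(f)=\tr{\frac2d}L$ and $r_L\leq d-2$.
\end{cor}

\begin{proof}
Suppose $f^N\in\m^{[q]}$ with $\frac Nq<\frac2d$, and take a first critical pair $(b,p^j)$ below $(N,\dots,N)/q$. All $b_i$ are at most $N_j$, so $f^{N_j}\in\m^{[p^j]}$. By Lemma \ref{crit} (a),
$$
r_j+\sum_i(N_j-b_i)=2p^j-|b|\leq d-2.
$$
So $r_j\leq d-2$, and some $b_i$ equals $N_j$, whence $\tr{\frac2d}j\leq\frac Nq$. The statements about $\fpt(f)$ follow. Taking $N=N_L$ and $q=p^L$ forces $j=L$, which gives $r_L\leq d-2$.
\end{proof}

Now write $q=p^L$, $N=N_L$ and $r=r_L$. Let $Z$ be the locus where $f^N\in\m^{[q]}$ in the projective space $\PP^d$ of binary forms. It trivially contains all forms with a root of multiplicity at least $q/N$. The main point is that it contains something else.

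\begin{Keylemma}\label{lef}
If $N\geq1$ and $r\leq d-2$, then $Z$ contains a form all of whose roots have multiplicity less than $q/N$.
\end{Keylemma}

\begin{proof}
Put $u=\lceil q/N\rceil$, so $u>\frac d2$. If the lemma fails, then $Z$ is the image of
$$
\PP^1\times\PP^{d-u}\longrightarrow\PP^d,\qquad(\ell,g)\mapsto\ell^ug.
$$
Since $Z$ is defined by $r-1\leq d-3$ equations, $\dim Z\geq3$, so $d-u\geq2$. The map is finite, and it is injective because $u>\frac d2$. It is therefore a universal homeomorphism onto $Z$. Hence in $l$-adic cohomology, with $l\neq p$, the space $H^2(Z)\cong H^2(\PP^1\times\PP^{d-u})$ has dimension two.

On the other hand, $U=\PP^d\setminus Z$ is a union of at most $d-3$ affine open sets. The cohomology of an affine variety vanishes above its dimension \cite[VI.7.2]{Mil}, so Mayer--Vietoris gives $H^i(U)=0$ for $i>2d-4$. By Poincar\'e duality, $H^3_c(U)=0$. Thus the one-dimensional space $H^2(\PP^d)$ surjects onto $H^2(Z)$, a contradiction.
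\end{proof}

\begin{proof}[Proof of Theorem \ref{record}]
The preimage of $Z$ in $(\PP^1)^d$ is defined by $r-1$ equations, so its components have dimension at least $d-r+1$. By Key Lemma \ref{lef}, there is a component $T$ whose general point has $s$ distinct entries, with multiplicities $u_1,\dots,u_s$ satisfying $u_iN<q$. We view $T$ inside the corresponding diagonal $(\PP^1)^s$.

At each general point of $T$, choose a first critical pair below $(u_1N,\dots,u_sN)/q$. There are finitely many possible pairs, so one pair $(b,p^j)$ is chosen on a dense subset of $T$. Lemma \ref{crit} (b) gives $\dim T\leq s-(2p^j-|b|)+1$, and therefore
\begin{equation}\label{count}
2p^j-|b|\leq r-(d-s).
\end{equation}

Suppose $j<L$. Since $\frac Nq<\frac2d\leq\frac{N_j+1}{p^j}$, we have $b_i\leq u_i(N_j+1)-1$. Summing gives $2p^j-|b|\geq r_j-(d-s)$. With (\ref{count}) this says $r_j\leq r$, contrary to hypothesis.

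So $j=L$. Then $2p^j-|b|\geq r$, and (\ref{count}) forces $s=d$. Thus the points of our dense subset are reduced forms $f$ with $f^{N_L}\in\m^{[p^L]}$. The minimality of $j$ in (\ref{below}) shows that $f^{N_i}\notin\m^{[p^i]}$ for $i<L$. Now apply Corollary \ref{first}.
\end{proof}

\section{The smallest stratum}

Fix $d\geq4$. Let $q=p^e$ be the least power of $p$ with $2q>d$, and put
$$
N=N_e=\lceil 2q/d\rceil-1,\qquad t=(N+1)d-2q=d-r_e.
$$
So $1\leq N\leq p-1$, and $\frac Nq$ is the first non-zero truncation of $\frac2d$.

\begin{definition}
A degree $d$ is {\it exceptional} for $p$ if it is odd and equals $\lceil 2p^i/w\rceil$ for some $i\geq2$ and some odd integer $w$ with $3\leq w\leq p-2$.
\end{definition}

Exceptional degrees are greater than $2p$, and there are none if $p\leq3$.

\begin{theorem}\label{smallest}
Every reduced form of degree $d\geq4$ in $n\geq2$ variables has $F$-pure threshold at least
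$$
\mu(d,p)=\begin{cases}
N/q&\text{if } t\geq2,\\
\tr{\frac2d}{e+1}&\text{if } t=1,\\
2/d&\text{if } t=0.
\end{cases}
$$
If $d$ is not exceptional for $p$, then $\mu(d,p)$ is attained by a reduced form, for every $n\geq2$.
\end{theorem}

When $t>0$, the number $\mu(d,p)$ is the first non-zero truncation with $r_L\leq d-2$. It is the minimum predicted in \cite[\S8]{SV}. The content of the theorem is that it is attained.

\begin{example}
In characteristic three, the minimum is $\frac2q$ for $\frac23q<d<q$, and $\frac1q$ for $q<d<2q$. For $d=7$, the value $\frac29$ is attained by $y\big((x^3-xy^2)^2-y^6\big)$. (The form offered for this case in \cite[\S7]{SV} is not reduced in characteristic three.)
\end{example}

\begin{proof}[Proof of Theorem \ref{smallest}]
A reduced form restricts to a reduced binary form on a general plane through the origin, and a reduced binary form stays reduced in more variables. By Proposition \ref{basic} (4), we may assume $n=2$.

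If $t=0$, then $r_L=d$ for all $L\geq e$, so every reduced form has $F$-pure threshold $\frac2d$ by Corollary \ref{first}. If $t\geq1$, the lower bound also follows from Corollary \ref{first}, since $N_L=0$ for $L<e$ and $r_e=d-t$. It remains to attain the bound.

Suppose $t=1$. Then $(N+1)d=2q+1$, so $d$ and $N+1$ are odd and $3\leq N+1\leq p-2$. As $d$ is not exceptional, $e=1$. Now $r_1=d-1$ and $r_2\equiv-p \bmod d$. Since $p\nmid d$, we have $r_2\neq d$. Also $r_2\neq d-1$, since otherwise $p\equiv1$ and $2p\equiv-1$ would give $d\mid3$. So Theorem \ref{record} applies with $L=2$.

Suppose $t\geq2$. If $e=1$, Theorem \ref{record} applies with $L=1$. So let $e\geq2$. It suffices to find a reduced $f$ of degree {\it at most} $d$ with $f^N\in\m^{[q]}$, because we can multiply it by general linear forms.

\medskip\noindent
{\bf Case 1: $N=1$.} Here $d\geq q+1$, and $f=x^qy-xy^q$ works. This covers $p=2$, so from now on $p$ is odd.

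\medskip\noindent
{\bf Case 2: $N$ odd.} Choose $i\in\{0,1\}$ so that $m=d-2i$ is prime to $p$. Then $f=(xy)^i(x^m+y^m)$ is reduced. In each monomial of $f^N$, some exponent is at least
$$iN+m\tfrac{N+1}2=\tfrac12d(N+1)-i\geq q.$$

\medskip\noindent
{\bf Case 3: $N$ even and $N\leq p-3$.} Let $d'$ be the largest even integer not exceeding $d$. We claim that $d'(N+1)\geq2q+2$. If $d$ is even, this says $t\geq2$. If $d$ is odd, then $d'\geq\lceil 2q/(N+1)\rceil$ because $d$ is not exceptional. The claim follows, since $N+1$ does not divide $2q$ and $d'$ is even.

Choose $i\in\{0,1\}$ so that $m=\frac{d'}2-i$ is prime to $p$. By Lemma \ref{roots}, $P_N$ has a root $c\neq\pm2$. Then
$$
f=(xy)^i(x^{2m}+cx^my^m+y^{2m})
$$
is reduced of degree $d'$. The coefficient of $(xy)^{(i+m)N}$ in $f^N$ is $P_N(c)=0$. In every other monomial of $f^N$, some exponent is at least $iN+m(N+1)=\frac12d'(N+1)-i\geq q$.

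\medskip\noindent
{\bf Case 4: $N=p-1$.} Put $q'=q/p$, so $d\geq2q'+1$. Consider the additive polynomial
$$
\tau(x)=x^{p^{e-1}}-x^{p^{e-2}}+\dots+(-1)^{e-1}x,\qquad\text{which satisfies}\qquad\tau^p+\tau=x^q\pm x.
$$
Since $\tau'=\pm1$, the polynomial $\tau^2-1$ is separable. So $f=y^{2q'+1}\big(\tau(x/y)^2-1\big)$ is reduced of degree $2q'+1$. With $A=\tau+\tau^3+\dots+\tau^{p-2}$, we have
$$
(\tau^2-1)^{p-1}=\sum_{i=0}^{p-1}\tau^{2i}=1+(\tau^p+\tau)A=x^qA+(1\pm xA).
$$
The polynomial $1\pm xA$ has degree $(p-2)q'+1$, while $f^{p-1}$ has degree $q+(p-2)q'+p-1$. So after homogenizing, $1\pm xA$ becomes divisible by $y^q$. Thus $f^{p-1}\in\m^{[q]}$.
\end{proof}

\section{The complete list for binary forms of even degree}

We now look for all the values, not just the smallest.

\begin{theorem}\label{even}
Fix an even degree $d=2m\geq4$. For every sufficiently large prime $p$ the following holds, where $e$ is the order of $p$ modulo $m$. If $1\leq L\leq e$, and $p^j\not\equiv-1 \bmod m$ for all $1\leq j<L$, then some reduced binary form of degree $d$ has $F$-pure threshold $\tr{\frac2d}L$.

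In particular, if $-1$ is not a power of $p$ modulo $m$, then the $F$-pure thresholds of reduced binary forms of degree $d$ are {\bf exactly} the $e+1$ numbers
$$
\tr{\tfrac2d}1<\tr{\tfrac2d}2<\dots<\tr{\tfrac2d}e<\tfrac2d.
$$
\end{theorem}

\begin{example}
Let $d=22$, and let $p\equiv3 \bmod 11$ be large. The $F$-pure thresholds of reduced binary forms are precisely
$$
\frac{p-3}{11p},\quad\frac{p^2-9}{11p^2},\quad\frac{p^3-5}{11p^3},\quad\frac{p^4-4}{11p^4},\quad\frac{p^5-1}{11p^5},\quad\frac1{11}.
$$
\end{example}

\begin{remark}
If $-1$ is a power of $p$ modulo $m$, the theorem gives the truncations with $L\leq\lceil e/2\rceil$. We do not know whether all the others occur.
\end{remark}

We set up the proof in $n$ variables, for use in the next section as well. Let $d=nm$ with $2\leq m<p$, so $\lambda=\frac1m$. Let $e$ be the order of $p$ modulo $m$, and let $\rho_j$ be the least positive residue of $p^j$ modulo $m$. The digits of $\frac1m$ are
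$$
\alpha_j=\frac{p\rho_{j-1}-\rho_j}m=\Big\lfloor\frac{p\rho_{j-1}}m\Big\rfloor.
$$
They satisfy
\begin{equation}\label{digits}
\alpha_j\equiv-\frac{\rho_j}m \bmod p\qquad\text{and}\qquad\min(\alpha_j,\ p-1-\alpha_j)\geq\Big\lfloor\frac pm\Big\rfloor.
\end{equation}
In particular, $\alpha_1,\dots,\alpha_e$ are distinct and non-zero.

For a form $F$ of degree $n$ in $n$ variables, let $H_N(F)$ be the coefficient of $(x_1\cdots x_n)^N$ in $F^N$.

\begin{lemma}\label{central}
Let $f=F(x_1^m,\dots,x_n^m)$.
\begin{enumerate}
\item[(a)] $H_{pN+\alpha}=H_N^p\,H_\alpha$ for $0\leq\alpha\leq p-1$.
\item[(b)] $f^{N_L}\in\m^{[p^L]}$ if and only if $H_{\alpha_j}(F)=0$ for some $j\leq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $H_N(F)$ is the constant term of $\Phi^N$, where $\Phi=F/(x_1\cdots x_n)$. The exponent vectors of $\Phi^\alpha$ have entries greater than $-p$ and summing to zero. So the only one divisible by $p$ is zero, which gives (a). For (b), note that $mN_L<p^L<m(N_L+1)$. Hence $(x_1\cdots x_n)^{mN_L}$ is the only monomial outside $\m^{[p^L]}$ that can occur in $f^{N_L}$. Its coefficient is $H_{N_L}(F)$, and we apply (a).
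\end{proof}

For $F=x^2+cxy+y^2$ we have $H_\alpha(F)=P_\alpha(c)$. So we need a root of $P_{\alpha_L}$ that is not a root for any earlier digit. It will come from the following estimate.

\begin{Keylemma}\label{step}
Let $\nu_1,\nu_2$ be rational numbers such that none of $\nu_1,\ \nu_2,\ \nu_1+\nu_2,\ \nu_1-\nu_2$ is an integer, and let $\varepsilon>0$. For all sufficiently large $p$, if $1\leq\beta_i\leq p-1$ and $\beta_i\equiv-\nu_i \bmod p$, then $P_{\beta_1}$ and $P_{\beta_2}$ have at most $\varepsilon p$ common roots in $k\setminus\{\pm2\}$.
\end{Keylemma}

By (\ref{ode}), the polynomial $P_{\beta_i}$ solves the reduction modulo $p$ of the equation
\begin{equation}\label{hyp}
(c^2-4)u''+(2\nu_i+1)c\,u'+\nu_i^2u=0.
\end{equation}
Let $M$ be an even common denominator of $\nu_1$ and $\nu_2$. Define a derivation of $\mathbb Z[\frac1M][c,Y_1,Y_2]$ by
$$
\delta=(c^2-4)\frac{\partial}{\partial c}+\sum_{i=1}^2\Big(c^2-4+(2\nu_i+1)cY_i+\nu_i^2Y_i^2\Big)\frac{\partial}{\partial Y_i}.
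$$
If $u_i$ solves (\ref{hyp}) and $y_i=u_i/u_i'$, then for every polynomial $R$,
\begin{equation}\label{chain}
(c^2-4)\frac{d}{dc}R(c,y_1,y_2)=(\delta R)(c,y_1,y_2).
\end{equation}

\begin{lemma}\label{indep}
Fix $D$, and put $y_i=P_{\beta_i}/P_{\beta_i}'$. For all sufficiently large $p$, no non-zero $R\in k[c,Y_1,Y_2]$ of degree at most $D$ in each variable satisfies $R(c,y_1,y_2)=0$.
\end{lemma}

\begin{proof}
We first compute the monodromy of (\ref{hyp}) over $\mathbb C$. The exponents are $0,\frac12-\nu_i$ at each of $\pm2$, and $\nu_i,\nu_i$ at infinity. A sum of one exponent from each point is $\nu_i$, $\frac12$ or $1-\nu_i$. None of these is an integer, so the monodromy is irreducible. The repeated exponent at infinity gives a non-trivial unipotent element of $PGL_2(\mathbb C)$. An irreducible subgroup containing such an element is Zariski dense in $PGL_2$.

The joint monodromy of the two equations is Zariski dense in $PGL_2\times PGL_2$. For otherwise, by Goursat's lemma, its closure is the graph of an automorphism of $PGL_2$, necessarily inner. Comparing ratios of eigenvalues at $c=2$ then shows that $\nu_1+\nu_2$ or $\nu_1-\nu_2$ is an integer.

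Now consider the tuples $(R,c_0,\eta_1,\eta_2)$ with $R\neq0$ of degree at most $D$ in each variable, $c_0^2\neq4$, and
$$(\delta^jR)(c_0,\eta_1,\eta_2)=0\qquad\text{for all } j\geq0.$$
They form a scheme $\mathcal V$ of finite type over $\mathbb Z[\frac1M]$. By (\ref{chain}), a relation $R(c,y_1,y_2)=0$ in characteristic $p$ gives a $k$-point of $\mathcal V$: take $c_0$ general and $\eta_i=y_i(c_0)$. If this happens for infinitely many $p$, then $\mathcal V$ has a complex point.

Given a complex point, let $u_i$ be the holomorphic solution of (\ref{hyp}) with $u_i(c_0)=\eta_i$ and $u_i'(c_0)=1$. By (\ref{chain}), the function $R(c,u_1/u_1',u_2/u_2')$ vanishes to infinite order at $c_0$, hence identically. The relation persists under analytic continuation. So for each $c$ near $c_0$, the bihomogenization of $R(c,Y_1,Y_2)$ vanishes on a monodromy orbit in $\PP^1\times\PP^1$. All such orbits are Zariski dense, so $R=0$, a contradiction.
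\end{proof}

\begin{proof}[Proof of Key Lemma \ref{step}]
Fix a large $D$ and put $K=\lfloor\frac12D^{3/2}\rfloor$. We look for $R\neq0$ of degree at most $D$ in each variable such that the polynomial $(\delta^jR)(c,0,0)$ is zero for all $0\leq j<K$. The derivation $\delta$ raises the degree in $c$ by at most two. So we are imposing at most $K(D+2K)\leq D^3$ linear conditions on $(D+1)^3$ coefficients, and such an $R$ exists.

Let $p>K$ be large enough for Lemma \ref{indep}. Then
$$
\Psi=(P_{\beta_1}'P_{\beta_2}')^D\,R(c,y_1,y_2)
$$
is a non-zero polynomial of degree at most $D(2p+1)$. Let $c_0\neq\pm2$ be a common root of $P_{\beta_1}$ and $P_{\beta_2}$. By Lemma \ref{roots}, $y_1$ and $y_2$ are regular at $c_0$ and vanish there. By (\ref{chain}), the derivatives of $R(c,y_1,y_2)$ of order less than $K$ vanish at $c_0$. Since $K<p$, the polynomial $\Psi$ vanishes to order at least $K$ at $c_0$. So there are at most $D(2p+1)/K$ common roots. This is less than $\varepsilon p$ if $D$ was chosen large enough in terms of $\varepsilon$.
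\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
For $1\leq j<L$, our hypotheses give $\rho_j\not\equiv\pm\rho_L \bmod m$. By (\ref{digits}), Key Lemma \ref{step} applies to $P_{\alpha_j}$ and $P_{\alpha_L}$, with $\nu_1=\rho_j/m$, $\nu_2=\rho_L/m$ and $\varepsilon=1/(2m^2)$. Only finitely many pairs $(\nu_1,\nu_2)$ arise, so the required size of $p$ depends only on $d$.

By Lemma \ref{roots} and (\ref{digits}), $P_{\alpha_L}$ has at least $\lfloor p/m\rfloor$ roots other than $\pm2$. At most $p/(2m)$ of them are roots of some $P_{\alpha_j}$ with $j<L$. Let $c$ be one of the others. Then $f=x^d+cx^my^m+y^d$ is reduced, and $\fpt(f)=\tr{\frac2d}L$ by Lemma \ref{central} and Corollary \ref{first}.

A general $c$ gives $\fpt(f)=\frac2d$. By Theorem \ref{HNWZ}, no values occur besides $\frac2d$ and the first $e$ truncations. These numbers are distinct because the digits are non-zero.
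\end{proof}

\section{Truncations in three or more variables}

In more variables, an extra parameter replaces Stepanov's method. The restriction on $-1$ disappears, and the bound on $p$ is explicit.

\begin{theorem}\label{higher}
Let $n\geq3$, let $d=nm$ with $m\geq2$, and let $p>d$. The truncation $\tr{\frac nd}L$, for $L\geq 1$, is the $F$-pure threshold of a form defining a smooth hypersurface of degree $d$ in $\PP^{n-1}$ if and only if $L$ is at most the order of $p$ modulo $m$.
\end{theorem}

We view each $H_\alpha$ as a polynomial on the affine space of forms $F$ of degree $n$. It is monic in the coefficient $c$ of $x_1\cdots x_n$.

\begin{lemma}\label{component}
Let $n\geq3$ and $2\leq\alpha\leq p-3$. The hypersurface $H_\alpha=0$ has an irreducible component $T$ on which no $H_\beta$ with $0\leq\beta\leq p-1$ and $\beta\neq\alpha$ vanishes identically.
\end{lemma}

\begin{proof}
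Consider the two-parameter family
$$
F_{c,v}=x_1\cdots x_n\Big(c+\frac{x_1}{x_2}+\frac{x_2}{x_1}+\frac{x_1}{x_3}+v\,\frac{x_3}{x_1}\Big).
$$
Modulo $v^2$, we have
$$H_\beta(F_{c,v})\equiv P_\beta(c)+v\,\beta(\beta-1)P_{\beta-2}(c)=P_\beta(c)+vP_\beta''(c).$$
By Lemma \ref{roots}, $P_\alpha$ has a simple root $c_0\notin\{0,\pm2\}$. So the hypersurface $H_\alpha=0$ is smooth at $F_{c_0,0}$. Let $T$ be its component through that point.

Suppose $H_\beta$ vanishes on $T$. Then $c_0$ is a root of $P_\beta$, again simple, and the differentials of $H_\beta$ and $H_\alpha$ at $F_{c_0,0}$ are proportional. Using (\ref{ode}),
$$
\frac{(2\beta-1)c_0}{c_0^2-4}=\frac{P_\beta''(c_0)}{P_\beta'(c_0)}=\frac{P_\alpha''(c_0)}{P_\alpha'(c_0)}=\frac{(2\alpha-1)c_0}{c_0^2-4}.
$$
Since $c_0\neq0$, we get $\beta=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $e$ be the order of $p$ modulo $m$. By Theorem \ref{HNWZ}, every $F$-pure threshold of a smooth hypersurface other than $\frac nd$ lies in $p^{-e}\mathbb Z$. The digits are non-zero, so truncations with $L>e$ do not occur.

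Let $L\leq e$. By (\ref{digits}), Lemma \ref{component} applies to $\alpha=\alpha_L$. Take a general $F\in T$ and put $f=F(x_1^m,\dots,x_n^m)$.

We first check that $f$ defines a smooth hypersurface. Since $p\nmid m$, it suffices that the restriction of $F$ to each coordinate subspace, including the whole space, defines a smooth hypersurface. For proper subspaces this is a non-empty open condition not involving $c$. It holds for general $F\in T$ because the equation of $T$ is monic in $c$. For the whole space, recall that the singular forms make up an irreducible proper closed set. If it contained the hypersurface $T$, it would equal $T$. But $x_1\cdots x_n$ is singular and $H_\alpha(x_1\cdots x_n)=1$.

Now $H_{\alpha_L}(F)=0$, while $H_{\alpha_L-1}(F)\neq0$ and $H_{\alpha_j}(F)\neq0$ for $j<L$. By Lemma \ref{central}, $f^{N_L}\in\m^{[p^L]}$ and $H_{N_L-1}(F)\neq0$. The latter shows that $f^{N_L-1}\notin\m^{[p^L]}$. Thus
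$$
\frac{N_L-1}{p^L}<\fpt(f)\leq\frac{N_L}{p^L}.
$$
By Theorem \ref{HNWZ}, $\fpt(f)=(N_J-E)/p^J$ for some $J$ and some $E\leq n-2$. If $J>L$, this exceeds $N_L/p^L$, because $\alpha_J\geq\lfloor p/m\rfloor\geq n>E$. So $J\leq L$, which forces $\fpt(f)=N_L/p^L$.
\end{proof}

\section{Smooth hypersurfaces in many variables}

We finish with a range in which the whole list can be found in every characteristic. Call $\lambda\in(0,1]$ {\it admissible} if it is at most each of its tails:
$$\lambda\leq p^L\big(\lambda-\tr\lambda L\big)\qquad\text{for all } L\geq1.$$
Every $F$-pure threshold is admissible; see \cite[Proposition 4.3]{BMS} and \cite[Proposition 3.3]{HNWZ}. Conversely, if $\frac ab$ is admissible, then the generic form of degree $b$ in $a$ variables has $F$-pure threshold $\frac ab$. This is part (i) of \cite[Theorem 4.7]{SV}.

\begin{theorem}\label{many}
Let $d\geq2$ and $n\geq d^2$, and let $q\geq1$ be the largest power of $p$ less than $d$. The $F$-pure thresholds of forms defining a smooth hypersurface of degree $d$ in $\PP^{n-1}$ are exactly the admissible fractions $\frac Nq$ with $1\leq N\leq q$. The smallest is $\frac1q$.
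\end{theorem}

\begin{example}
If $p=2$ and $9\leq d\leq16$, the list is $\frac18,\ \frac14,\ \frac38,\ \frac12,\ 1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{many}]
For a form $f$, let $M_f(Q)$ be the least $M$ with $f^M\in\m^{[Q]}$. We first show that if $f$ defines a smooth hypersurface, then
\begin{equation}\label{stable}
\fpt(f)=M_f(q)/q.
\end{equation}
We use the Jacobian argument of \cite{BhS} and \cite{HNWZ}. The ideal $J$ generated by $f$ and its partial derivatives is $\m$-primary. So the partial derivatives alone have finitely many common zeros in $\PP^{n-1}$. Hence $J$ contains a regular sequence consisting of $n-1$ forms of degree $d-1$ and one of degree $d$. It follows that $\m^{n(d-2)+2}\subseteq J$.

Let $Q>q$, so that $Q\geq d$, and suppose $M=M_f(Q)$ is prime to $p$. Then $M\leq Q-1$, and differentiating gives $f^{M-1}J\subseteq\m^{[Q]}$. The element $f^{M-1}$ is non-zero in the Gorenstein ring $S/\m^{[Q]}$, whose socle degree is $n(Q-1)$. Therefore
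$$
d(Q-2)\geq d(M-1)\geq n(Q-d+1)-1.
$$
This is false for $n\geq d^2$ and $Q\geq d$. So $p$ divides $M_f(Q)$, and then $M_f(Q)=pM_f(Q/p)$ by Proposition \ref{basic} (3). This proves (\ref{stable}), so only the listed values can occur.

Now let $\frac Nq$ be admissible. Choose a form $g$ of degree $q$ in $x_1,\dots,x_N$ with $\fpt(g)=\frac Nq$. Put $f_0=g\,x_{N+1}\cdots x_{N+d-q}$, so that $M_{f_0}(q)=N$. Let
$$
f=f_0+\sum_{i=1}^nx_i^qg_i,
$$
with the $g_i$ general of degree $d-q\geq1$. At each point of $\PP^{n-1}$, the forms $\sum x_i^qg_i$ take all values to first order. So being singular at a given point imposes $n$ independent conditions on the $g_i$, and the general $f$ defines a smooth hypersurface. Since $f\equiv f_0 \bmod \m^{[q]}$, we have $M_f(q)=N$. By (\ref{stable}), $\fpt(f)=\frac Nq$. Finally, $\frac1q=\fpt(x_1^q)$ is admissible.
\end{proof}

\begin{remark}
If $d\leq pq/2$, the same proof works for all $n\geq2d$.
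\end{remark}

\end{document}
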